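\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\Heis}{\mathrm{Heis}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\title[A short derivation of the refined Malle conjecture]{A short derivation of the refined Malle conjecture for Heisenberg groups}
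\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Santens computed the Brauer groups and local masses that enter the Loughran--Santens conjecture for the Heisenberg group over $\F_{2^n}$. They deduced that over $\F_4$ the predicted leading constant in Malle's conjecture is a sum of two Euler products. We give a short proof of these results which needs neither a database of local fields nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

For a transitive permutation group $G$, let $N(G,X)$ count the number fields with Galois group $G$ and absolute discriminant at most $X$. Malle \cite{Malle} conjectured that
\[
N(G,X)\sim c(G)\,X^{a(G)}(\log X)^{b(G)-1}
\]
with explicit exponents, but proposed no value for $c(G)$. When the elements of minimal index generate $G$, Loughran and Santens \cite{LS24,LS26} predict that $c(G)$ is a finite sum of Euler products, indexed by a partially unramified Brauer group of the stack $BG$. Miller and Santens worked this prediction out for a group of order $64$, where two different Euler products occur.

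\begin{conjecture}[{\cite[Conj.\ 1.1]{MS}}]\label{conj}
Let $\Heis_4\le S_{64}$ be the Heisenberg group over $\F_4$, acting regularly. Then local events for $\Heis_4$-fields are not independent, and
\[
N(\Heis_4,X)\sim \tfrac12(C_0+C_\beta)\,X^{1/32}(\log X)^8,
\]
where, with $\rho=2^{1/4}$,
\begin{align*}
C_0&=\frac{313+54\rho+54\rho^2+9\rho^3}{2^{71}\cdot3^4\cdot5}\prod_{p>2}\Big(1+\frac9p+\frac9{p^{3/2}}\Big)\Big(1-\frac1p\Big)^9,\\
C_\beta&=\frac{247+30\rho+36\rho^2-3\rho^3}{2^{71}\cdot3^3\cdot5}\prod_{p>2}\Big(1+\frac9p+\frac3{p^{3/2}}\Big)\Big(1-\frac1p\Big)^9.
\end{align*}
\end{conjecture}

They prove that this follows from the Loughran--Santens conjectures \cite[Thm.\ 2.3]{MS}, by means of two unconditional theorems \cite[Thms.\ 1.3 and 1.5]{MS}. We reprove all three statements, as Theorems \ref{thm:derivation}, \ref{thm:main} and \ref{thm:Q2}. Conjecture \ref{conj} itself is not proved here.

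\subsection{Heisenberg groups over $\F_{2^n}$}

Let $q=2^n$. The group $\Heis_q$ is the set $\F_q^3$ with the law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Its $2$-adic masses are expressed using the following notion from \cite[Def.\ 5.3]{MS}.

\begin{definition}\label{def:adm}
A triple $\mathbf g=(g_{-1},g_5,g_2)$ in a finite group is \emph{admissible} if $g_{-1}^2=[g_5,g_2]$. We attach to it the subgroups
\begin{gather*}
G_1=\langle g_{-1},g_2,[g_{-1},g_5]\rangle,\qquad G_5=\langle g_2,[g_5,g_2],[g_{-1},g_2]\rangle,\\
G_{13}=\langle [g_{-1},g_2],g_2^2\rangle,\qquad G_{29}=\langle g_2^2\rangle,
\end{gather*}
and the number $d(\mathbf g)=8-4/|G_1|-2/|G_5|-1/|G_{13}|-1/|G_{29}|$.
\end{definition}

The Brauer groups and the local Brauer transforms $\htau_v$ in the main theorem are defined in \S\ref{sec:notation} and \S\ref{sec:brauer}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $G=\Heis_q$, and let $C\subseteq G$ be the set of involutions.
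\begin{enumerate}
\item $\Br^e_{\rm un}BG=0$.
\item There is a surjective homomorphism $b\mapsto\beta_b$ from the $\F_2$-bilinear forms $b:\F_q\times\F_q\to\F_2$ to $\Br^e_CBG$. Its kernel consists of the forms $\ell(xy)$ with $\ell:\F_q\to\F_2$ linear. Hence $|\Br^e_CBG|=2^{n(n-1)}$.
\item Let $N_b$ be the number of $(x,y)\in\F_q^\times\times\F_q^\times$ with $b(\lambda x,y)=b(x,\lambda y)$ for all $\lambda\in\F_q$. Then
\begin{align*}
\htau_p(\beta_b)&=1+3(q-1)p^{-1}+N_b\,p^{-3/2}\qquad(p\text{ odd}),\\
\htau_\infty(\beta_b)&=(2q-1)/q^2,\\
\htau_2(\beta_b)&=q^{-3}\sum_{\mathbf g}2^{-d(\mathbf g)}(-1)^{b(x_{-1},y_{-1})+b(x_5,y_2)+b(x_2,y_5)},
\end{align*}
where $\mathbf g$ runs over the admissible triples in $G$ and $g_i=(x_i,y_i,z_i)$.
\item For $q=4$, the pair $(N_b,\,16\,\htau_2(\beta_b))$ equals
\[
(9,\ 313+54\rho+54\rho^2+9\rho^3)\ \text{ if }\beta_b=0,\qquad(3,\ 247+30\rho+36\rho^2-3\rho^3)\ \text{ if }\beta_b\neq0.
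\]
\end{enumerate}
\end{theorem}

Parts (1)--(3) are \cite[Thm.\ 1.3]{MS} with its formulae written out, and (4) is \cite[Lem.\ 4.11, Cor.\ 5.6]{MS}.

\subsection{Two-step nilpotent extensions of $\Q_2$}

Let $\cL$ be the class of finite $2$-groups of class at most $2$ and exponent at most $4$. The formula at $2$ rests on the next theorem.

\begin{theorem}\label{thm:Q2}
The pro-$\cL$ completion of $\Gamma_{\Q_2}$ is the group
\[
P=\langle\sigma_{-1},\sigma_5,\sigma_2\mid\sigma_{-1}^2=[\sigma_5,\sigma_2]\rangle^{\cL}
\]
of order $256$. Its ramification breaks are $-1,1,2,\frac52,3$ in the upper numbering and $-1,1,5,13,29$ in the lower numbering. For the generators chosen in \S\ref{sec:pres}, the ramification groups $P_1,P_5,P_{13},P_{29}$ are the four subgroups that Definition \ref{def:adm} attaches to $(\sigma_{-1},\sigma_5,\sigma_2)$.
\end{theorem}

The only earlier proof of these theorems that we know is the one in \cite{MS}. Ours differs from it in four places.
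\begin{itemize}
\item In \cite{MS} the filtration is obtained from the LMFDB records of $31$ fields of degree $16$ over $\Q_2$. We obtain it by applying the identity $(1+2x)^2=1+4(x+x^2)$ over $\Q_2(\sqrt5)$ and over $\Q_2(\sqrt5,\sqrt{-1})$.
\item One cup product (Lemma \ref{lem:cup}) describes the local homomorphisms and the Brauer pairing at every place. It replaces the residue computations, the twisted mass formula \cite[Thm.\ 8.23]{LS24}, the theory of Demushkin groups, and a finiteness argument using varieties of groups.
\item We read the form $b$ off a single commutator, without classifying central extensions by quadratic maps.
\item The $2$-adic values in (4) are verified by computer in \cite{MS}. Averaging over $\Aut\Heis_4$ reduces both to one short table.
\end{itemize}

Several ingredients are not new. The group $P$ is the W-group of $\Q_2$ in the sense of Min\'a\v c and Spira \cite{MinacSpira}, and its relation is the Demushkin--Serre relation \cite{SerreDem}. Expressing the obstruction to a central embedding problem by Hilbert symbols is classical; see for instance \cite{Frohlich}. Testing unramified classes on commuting pairs is Bogomolov's idea \cite{Bogomolov}. From \cite{MS} we take the statements, the rescaling of a marked element to an involution in \S\ref{sec:brauer}, and the final assembly in \S\ref{sec:derivation}. We do not revisit the results of \cite{MS} on Brauer groups of other groups.

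\subsection{Outline of the paper}

Section \ref{sec:derivation} derives Conjecture \ref{conj} from Theorem \ref{thm:main} and the Loughran--Santens conjectures. Section \ref{sec:twostep} contains the cup product computation. Section \ref{sec:heis} treats the Brauer groups and the odd primes. Section \ref{sec:masses} finishes the proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:Q2}. Section \ref{sec:Q2}, which depends only on Section \ref{sec:twostep}, proves Theorem \ref{thm:Q2}.

\subsection{Notation}\label{sec:notation}

We write $\Gamma_k$ for the absolute Galois group of $k$, and $[g,h]=ghg^{-1}h^{-1}$. Maps out of profinite groups are continuous. From now on $G=\Heis_q$, acting regularly, so that $a(G)=2/|G|$. We identify the centre $Z=\{(0,0,z)\}$ with $\F_q$. Then
\begin{equation}\label{eq:sq}
(x,y,z)^2=xy,\qquad[(x,y,z),(x',y',z')]=xy'+x'y.
\end{equation}
Thus the conjugacy class of $g\notin Z$ is $gZ$, and $C$ consists of $3(q-1)$ classes, which generate $G$. We use the following automorphisms of $G$, where $\lambda,\mu\in\F_q^\times$ and $f\in\Hom(G/Z,Z)$:
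\begin{equation}\label{eq:aut}
(x,y,z)\mapsto(\lambda x,\mu y,\lambda\mu z),\qquad(x,y,z)\mapsto(y,x,z+xy),\qquad g\mapsto gf(g).
\end{equation}

\textbf{Brauer transforms:} As in \cite[\S6]{LS26}, $\Br^eBG$ is the group of classes of central extensions of $\Gamma_\Q$-groups $1\to\mu_\infty\to E\to G\to1$, with trivial action on $G$. For such a class $\beta$ and $\varphi\in\Hom(\Gamma_{\Q_v},G)$, let $\beta(\varphi)\in H^2(\Q_v,\mu_\infty)=\Br\Q_v$ be the image of $\varphi$ under the connecting map. Put
\[
\htau_v(\beta)=\frac1{|G|}\sum_{\varphi\in\Hom(\Gamma_{\Q_v},G)}\frac{e^{2\pi i\inv_v\beta(\varphi)}}{|\disc\varphi|^{2/|G|}}.
\]
Here $|\disc\varphi|$ is the norm of the discriminant of the Galois $G$-algebra of $\varphi$, and is $1$ for $v=\infty$. The \emph{$v$-adic mass} is $\htau_v(0)$.

\section{Derivation of Conjecture \ref{conj}}\label{sec:derivation}

Let $G=\Heis_4$, so that $a(G)=1/32$ and $b(G)=9$. Put $\htau(\beta)=\htau_\infty(\beta)\prod_p(1-1/p)^9\,\htau_p(\beta)$. We use \cite[Conj.\ 9.3 and 9.10]{LS24} in the form in which they are applied in \cite[\S2]{MS}. The sums below run over $\beta\in\Br^e_CBG$.
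\begin{enumerate}
\item[(LS1)] $N(G,X)\sim c\,X^{1/32}(\log X)^8$, where
\[
c=\frac{|G|}{|\Aut G|}\cdot\frac{32^{-8}}{|\Hom(G,\Q^\times)|\cdot8!}\sum_\beta\htau(\beta).
\]
\item[(LS2)] Order the surjections $\Gamma_\Q\to G$ by discriminant. The proportion satisfying given conjugation invariant conditions at finitely many places tends to $\sum_\beta\htau'(\beta)/\sum_\beta\htau(\beta)$, where $\htau'$ is obtained from $\htau$ by imposing those conditions on the local sums.
\end{enumerate}
As in \cite{MS}, the exceptional thin set is taken to consist of the non-surjective and the breaking homomorphisms. Here $\varphi$ is \emph{breaking} if the $\varphi$-twisted Galois action is intransitive on some class of involutions. On involutions this action is just conjugation through $\varphi$, so no surjection is excluded.

\begin{theorem}\label{thm:derivation}
\textup{(LS1)} implies the asymptotic formula in Conjecture \ref{conj}. \textup{(LS2)} implies that ramification at any two distinct odd primes is positively correlated. In particular, independence of local events fails even after discarding finitely many places.
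\end{theorem}

\begin{proof}
We first count automorphisms. By \eqref{eq:sq}, an automorphism preserves the union of the two axes of $G/Z=\F_4^2$, so it permutes them. After composing with maps from \eqref{eq:aut}, it acts on the two axes and on $Z$ by additive bijections $f_1,f_2,f_3$ with $f_1(1)=f_2(1)=1$. Since $f_1(x)f_2(y)=f_3(xy)$, the $f_i$ are one and the same field automorphism. The automorphisms trivial on $G/Z$ and $Z$ form $\Hom(G/Z,Z)$. Hence $|\Aut G|=2\cdot9\cdot2\cdot2^8$.

By Theorem \ref{thm:main} there are three nonzero Brauer classes, and $\htau_\infty=7/16$. The factor multiplying $16\,\htau_2(\beta)\prod_{p>2}(1-1/p)^9\,\htau_p(\beta)$ in $c$ is therefore
\[
\frac{2^6}{2^{10}\cdot9}\cdot\frac{2^{-40}}{2^4\cdot8!}\cdot\frac7{16}\cdot\frac1{2^9}\cdot\frac1{16}=\frac1{2^{72}\cdot3^4\cdot5}.
\]
Theorem \ref{thm:main}(4) now gives $c=\frac12(C_0+C_\beta)$.

For odd $p$, the unramified homomorphisms contribute $1$ to each $\htau_p(\beta)$; see \S\ref{sec:transforms}. Fix $\beta\ne0$. By (LS2), the probability of being unramified at a finite set $S$ of odd primes is
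\[
\frac{C_0\prod_{p\in S}\htau_p(0)^{-1}+C_\beta\prod_{p\in S}\htau_p(\beta)^{-1}}{C_0+C_\beta}.
\]
So the covariance of ramification at $p_1$ and at $p_2$ is
\[
\frac{C_0C_\beta}{(C_0+C_\beta)^2}\prod_{p\in\{p_1,p_2\}}\frac{6p^{-3/2}}{\htau_p(0)\,\htau_p(\beta)}>0.\qedhere
\]
\end{proof}

\section{Two-step nilpotent groups}\label{sec:twostep}

Let $B:V\times V\to W$ be a bilinear map of finite $\F_2$-vector spaces. Write $H_B$ for the set $V\times W$ with the law
\[
(\xi,w)(\eta,w')=(\xi+\eta,\ w+w'+B(\xi,\eta)).
\]
Squares and commutators in $H_B$ are given by $B(\xi,\xi)$ and $B(\xi,\eta)+B(\eta,\xi)$, so $H_B\in\cL$. The Heisenberg group is the case $B((x,y),(x',y'))=xy'$.

\begin{lemma}\label{lem:L}
Every $H\in\cL$ is isomorphic to some $H_B$. The free $\cL$-group on $e_1,\dots,e_m$ is an $H_B$ with $V=\F_2^m$, in which the $e_i^2$ and the $[e_i,e_j]$ with $i>j$ form a basis of $W$.
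\end{lemma}

\begin{proof}
The identity $(gh)^4=g^4h^4[h,g]^6$ gives $[g^2,h]=[g,h]^2=1$. So the squares generate a central elementary abelian subgroup $W$, with $H/W$ elementary abelian. For $e_1,\dots,e_m\in H$ and $\xi\in\F_2^m=\{0,1\}^m$, put $e^\xi=e_1^{\xi_1}\cdots e_m^{\xi_m}$. Then
\[
e^\xi e^\eta=e^{\xi+\eta}\prod_i(e_i^2)^{\xi_i\eta_i}\prod_{i>j}[e_i,e_j]^{\xi_i\eta_j},
\]
and the correction term is bilinear. For the first claim, let the $e_i$ lift a basis of $H/W$. For the second, define $B$ by the same formula, with the squares and commutators read as independent symbols.
\end{proof}

Let $k=\Q_v$, and fix a basis $a_1,\dots,a_r$ of $k^\times/k^{\times2}$ with Kummer characters $\chi_i:\Gamma_k\to\F_2$. Choose \emph{dual elements} $\sigma_j\in\Gamma_k$, meaning that $\chi_i(\sigma_j)=\delta_{ij}$. Recall that $H^2(k,\F_2)=(\Br k)[2]=\F_2$, and that $h_{ij}=\chi_i\cup\chi_j$ is the Hilbert symbol $(a_i,a_j)$ written additively \cite[XIV, \S2]{Serre}.

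\begin{lemma}\label{lem:cup}
Let $f:\Gamma_k\to V$ be a homomorphism and $\xi_i=f(\sigma_i)$. The cocycle $(\sigma,\tau)\mapsto B(f(\sigma),f(\tau))$ has class $\sum_{i,j}h_{ij}B(\xi_i,\xi_j)$ in $H^2(k,W)=W$. Evaluation at the $\sigma_i$ is a bijection
\[
\Hom(\Gamma_k,H_B)\longrightarrow\Big\{(\xi_i,w_i)_i\in H_B^r:\sum_{i,j}h_{ij}B(\xi_i,\xi_j)=0\Big\}.
\]
\end{lemma}

\begin{proof}
The homomorphisms $\Gamma_k\to V$ are the maps $f=\sum_i\chi_i\xi_i$ with arbitrary $\xi_i\in V$, so the first claim follows by bilinearity. A map $(f,w):\Gamma_k\to H_B$ is a homomorphism exactly when $f$ is one and the cocycle is the coboundary of $w$. If the class vanishes, the possible $w$ form a torsor under $\Hom(\Gamma_k,W)$, which evaluation at the $\sigma_i$ identifies with $W^r$.
\end{proof}

\section{The case of Heisenberg groups}\label{sec:heis}

\subsection{Brauer groups}\label{sec:brauer}

The subgroup $\Br^e_CBG$ consists of the extensions $E$ that admit a \emph{$C$-marking} \cite[\S6.3]{LS26}. This is a section $m$ of $\Hom(\widehat\Z(1),E)\to\Hom(\widehat\Z(1),G)$ over $C$ which is equivariant for conjugation and for $\Gamma_\Q$. Once a generator of $\widehat\Z(1)$ is fixed, it is a conjugation equivariant section $m:C\to E$ with
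\begin{equation}\label{eq:mark}
\sigma(m(g))=m(g)^{\chi_{\rm cyc}(\sigma)}\qquad(g\in C,\ \sigma\in\Gamma_\Q).
\end{equation}
The classes in $\Br^e_{\rm un}BG\subseteq\Br^e_CBG$ admit a marking over all of $G\setminus\{1\}$. In both cases, conjugation equivariance has the following consequence:
\begin{equation}\label{eq:commute}
\text{if $g$ is marked and $[g,h]=1$, then any lifts of $g$ and $h$ to $E$ commute.}
\end{equation}

Given a bilinear form $b$, let $E_b$ be $G\times\mu_\infty$, with $\Gamma_\Q$ acting on the second factor and with the law
\[
(g,\zeta)(g',\zeta')=(gg',\ (-1)^{b(x,y')}\zeta\zeta'),\qquad g=(x,y,z),\quad g'=(x',y',z').
\]
Its class $\beta_b$ is additive in $b$, and
\begin{equation}\label{eq:comm}
[(g,\zeta),(g',\zeta')]=\big([g,g'],\ (-1)^{b(x,y')+b(x',y)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
\emph{Each $E_b$ is marked.} Lift the involutions $(0,0,z)$, $(x,0,z)$ and $(0,y,z)$, where $x,y\ne0$, with second coordinates $1$, $(-1)^{b(x,z/x)}$ and $(-1)^{b(z/y,y)}$ respectively. This section is conjugation equivariant by \eqref{eq:comm}. Its values are Galois-fixed involutions, so \eqref{eq:mark} holds.

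\emph{Each marked $E$ is some $E_b$.} For $g\in C$, choose $\zeta\in\mu_\infty$ with $\zeta^2=m(g)^{-2}$. Then $t=\zeta m(g)$ is an involution lifting $g$, and $\sigma(t)=t^{\chi_{\rm cyc}(\sigma)}=t$. Lift in this way an $\F_2$-basis of each of the three coordinate subgroups of $G$. By \eqref{eq:commute} we obtain homomorphisms $s_1,s_2,s_3:\F_q\to E^{\Gamma_\Q}$ lifting these subgroups, and the preimage of $Z$ is central in $E$. The commutator $[s_1(x),s_2(y)]$ lies over $xy\in Z$, so it is central and hence bimultiplicative. It follows that
\[
[s_1(x),s_2(y)]=(-1)^{b(x,y)}s_3(xy)
\]
for a bilinear form $b$. Then $((x,y,z),\zeta)\mapsto s_2(y)s_1(x)s_3(z)\zeta$ is an isomorphism $E_b\to E$ of extensions of $\Gamma_\Q$-groups.

\emph{The kernel.} An equivariant splitting of $E_b$ has the form $g\mapsto(g,(-1)^{\ell(g)})$, with $\ell$ linear on $Z$. Applying it to the commutator of $(x,0,0)$ and $(0,y,0)$ gives $b(x,y)=\ell(xy)$. Conversely, if $b(x,y)=\ell(xy)$, then $g\mapsto(g,(-1)^{\ell(z)})$ is a splitting. This proves (2).

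\emph{Unramified classes.} The elements $(x,1,0)$ and $(xy,y,0)$ commute. If $\beta_b$ is unramified, then \eqref{eq:commute} and \eqref{eq:comm} give $b(x,y)=b(xy,1)$, so $\beta_b=0$.
\end{proof}

\subsection{Brauer transforms}\label{sec:transforms}

Write a homomorphism $\varphi:\Gamma_{\Q_v}\to G$ as $(x,y,z)$. The Galois-fixed section $g\mapsto(g,1)$ of $E_b$ shows that $\beta_b(\varphi)$ is represented by the cocycle $(-1)^{b(x(\sigma),y(\tau))}$. So Lemma \ref{lem:cup} gives both the homomorphisms and their signs: the $\varphi$ correspond to the tuples $g_i=\varphi(\sigma_i)=(x_i,y_i,z_i)$ satisfying
\begin{equation}\label{eq:local}
\sum_{i,j}h_{ij}\,x_iy_j=0,\qquad\text{and then}\qquad e^{2\pi i\inv_v\beta_b(\varphi)}=(-1)^{\sum_{i,j}h_{ij}b(x_i,y_j)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) for odd $p$]
Take $a_1=p$ and a nonsquare unit $a_2$, and let $\sigma_1$ lift a generator of tame inertia. Then $h_{12}=h_{21}=1$ and $h_{22}=0$. The weight $|\disc\varphi|^{-2/|G|}$ is $1$, $p^{-1}$ or $p^{-3/2}$ according as $g_1$ has order $1$, $2$ or $4$. In the variables $(x,y)=(x_1,y_1)$ and $(x',y')=(x_2,\,y_2+h_{11}y_1)$, the condition in \eqref{eq:local} is $xy'=x'y$, and the sign is $(-1)^{b(x,y')+b(x',y)}$.

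If $(x,y)=0$, then $g_2$ is arbitrary and the sign is $+1$. So $g_1=1$ contributes $1$, and the other $g_1\in Z$ contribute $(q-1)/p$ in total.

Now fix $(x,y)\ne0$. Then $(x',y')=\lambda(x,y)$, and $\lambda,z_1,z_2\in\F_q$ are free. The contribution is the weight times the average of the character $\lambda\mapsto(-1)^{b(x,\lambda y)+b(\lambda x,y)}$. This character is trivial for all $2(q-1)$ vectors with $xy=0$, and for exactly $N_b$ of the others.
\end{proof}

\section{The masses at $2$ and $\infty$}\label{sec:masses}

Over $\Q_2$ we use the basis $-1,5,2$, and we index by its members. The only nontrivial Hilbert symbols among them are
\begin{equation}\label{eq:hilbert}
(-1,-1)=(5,2)=(2,5)=-1.
\end{equation}
Hence the tuples in Lemma \ref{lem:cup} are exactly the admissible triples.

\begin{proof}[Proof of Theorem \ref{thm:main}(3) at $\infty$ and $2$]
At $\infty$ we have $r=1$ and $h_{11}=1$. There are $q(2q-1)$ elements with $xy=0$, and each has $b(x,y)=0$.

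At $2$, the discriminant exponent of $\varphi$ is the Artin conductor of the regular representation of $G$ composed with $\varphi$ \cite[VI, \S\S2--3]{Serre}. This is
\[
|G|\int_{-1}^\infty\Big(1-\frac1{|\varphi(P^u)|}\Big)\,du.
\]
By Theorem \ref{thm:Q2}, $\varphi(P^u)$ equals $G_1,G_5,G_{13},G_{29}$ on consecutive intervals of lengths $2,1,\frac12,\frac12$, and is trivial afterwards. So the exponent is $\frac{|G|}2d(\mathbf g)$. The sign is given by \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Write $\bar y=y^2$ and $\Tr y=y+\bar y$. For $\kappa\in\F_4$ let $b_\kappa(x,y)=\Tr(\kappa x\bar y)$. Then
\[
b_\kappa(\lambda x,y)+b_\kappa(x,\lambda y)=\Tr(\lambda)\Tr(\kappa x\bar y).
\]
So $N_{b_\kappa}=3$ for $\kappa\ne0$, whereas $N_b=9$ if $\beta_b=0$. As $b_\kappa$ is additive in $\kappa$, these forms represent the four Brauer classes. The sign of an admissible triple for $b_\kappa$ is $(-1)^{\Tr(\kappa\theta)}$, where
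\[
\theta=x_{-1}\bar y_{-1}+x_5\bar y_2+x_2\bar y_5.
\]

The automorphisms \eqref{eq:aut} preserve $d$ and send $\theta$ to $\lambda\bar\mu\theta$, $\bar\theta$ and $\theta$ respectively. Hence the three transforms with $\kappa\neq0$ are equal, and we may replace the sign by its average over $\kappa\ne0$. This average is $1$ if $\theta=0$ and $-\frac13$ otherwise. Also, only the class of $g_5$ modulo $Z$ matters. The two values of $16\,\htau_2$ are therefore $T(1)$ and $T(-\frac13)$, where
\[
T(t)=\sum_{\theta=0}2^{-d}+t\sum_{\theta\ne0}2^{-d}
\]
and the sums run over admissible triples with $g_5$ taken modulo $Z$.

Write $g_{-1}=(x,y,z)$. Suppose first that $g_2\in Z$. Admissibility then means $xy=0$, so $\theta=0$, $G_5=\langle g_2\rangle$ and $G_{13}=G_{29}=1$. Put $c=g_{-1}$ if $g_{-1}\in Z$, and $c=[g_{-1},g_5]$ otherwise. Each $c\in Z$ comes from $16$ pairs $(g_{-1},g_5)$ of the first kind, with $|G_1|=|\langle g_2,c\rangle|$. It also comes from $24\cdot4=96$ pairs of the second kind, with $|G_1|=2|\langle g_2,c\rangle|$. This gives the first six rows of Table \ref{tab}.

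The group generated by \eqref{eq:aut} is transitive on the $24$ noncentral involutions and on the $36$ elements of order $4$. So two values of $g_2$ remain. For each, the admissible triples are parametrized by $(x,y,z,s)\in\F_4^4$ as follows:
\[
\begin{array}{c|c|c|c|c|c|c}
g_2&g_5\bmod Z&g_2^2&g_{-1}^2=[g_5,g_2]&[g_{-1},g_2]&[g_{-1},g_5]&\theta\\\hline
(0,1,0)&(xy,\,s)&0&xy&x&x(s+y^2)&x\Tr y\\
(1,1,0)&(xy+s,\,s)&1&xy&x+y&(x+y)s+xy^2&x\Tr y+\Tr s
\end{array}
\]
The orders of the $G_i$ can be read off from the four squares and commutators. For instance, if $g_{-1}$ and $g_2$ are $\F_2$-independent modulo $Z$, then $|G_1|$ is $4$ times the size of their $\F_2$-span. This gives the remaining rows, in which a factor $1$, $t$ or $t'=(1+t)/2$ records that $\theta$ vanishes for all, none or half of the triples.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|l|c|c|c|c}
g_2&\text{conditions}&\text{triples}&|G_1|,|G_5|,|G_{13}|,|G_{29}|&d&\text{term}\\\hline
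\text{identity}&&16&1,1,1,1&0&16\\
&&48+96&2,1,1,1&2&36\\
&&288&4,1,1,1&3&36\\\hline
\text{central,}&&3\cdot32&2,2,1,1&3&12\\
\text{order }2&&3(32+192)&4,2,1,1&4&42\\
&&3\cdot192&8,2,1,1&9/2&18\rho^2\\\hline
(0,1,0)&x=0,\ g_{-1}\in\langle g_2\rangle&24\cdot8&2,2,1,1&3&24\\
&x=0,\ g_{-1}\notin\langle g_2\rangle&24\cdot56&4,2,1,1&4&84\\
&x\ne0,\ y\in\F_2,\ s\in\F_2&24\cdot48&8,4,2,1&11/2&18\rho^2\\
&x\ne0,\ y\in\F_2,\ s\notin\F_2&24\cdot48&16,4,2,1&23/4&18\rho\\
&x\ne0,\ y\notin\F_2&24\cdot96&16,8,2,1&6&36t\\\hline
(1,1,0)&x=y\in\F_2,\ z\in\F_2&36\cdot16&4,4,2,2&11/2&9\rho^2t'\\
&x=y\in\F_2,\ z\notin\F_2&36\cdot16&8,4,2,2&6&9t'\\
&x=y\notin\F_2&36\cdot32&16,8,2,2&13/2&9\rho^2t\\
&x+y=1,\ s+y\in\F_2&36\cdot32&8,4,2,2&6&18t'\\
&x+y=1,\ s+y\notin\F_2&36\cdot32&16,4,2,2&25/4&9\rho^3t\\
&x+y\notin\F_2&36\cdot128&16,8,4,2&27/4&36\rho t'
\end{array}
\]
\caption{The terms of $T(t)$.}\label{tab}
\end{table}

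Adding the last column gives
\[
T(t)=(250+36t+27t')+(18+36t')\rho+(36+9t+9t')\rho^2+9t\rho^3.
\]
Now put $(t,t')=(1,1)$ and $(t,t')=(-\frac13,\frac13)$.
\end{proof}

\section{Proof of Theorem \ref{thm:Q2}}\label{sec:Q2}

Put $\Gamma=\Gamma_{\Q_2}$. Superscripts on Galois groups denote the upper numbering and subscripts the lower numbering. We use three standard facts, in which $k/\Q_2$ is finite Galois, $U_k^j$ are its higher unit groups and $\psi_{k/\Q_2}$ is the Herbrand function.
\begin{enumerate}
\item[(R1)] For $t>0$, the image of $\Gamma_k^t$ in $\Gamma_k^{\rm ab}$ is $\rec(U_k^{\lceil t\rceil})$, where $\rec$ is the reciprocity map \cite[XV, \S2]{Serre}.
\item[(R2)] $\Gamma^u\cap\Gamma_k=\Gamma_k^{\psi_{k/\Q_2}(u)}$ \cite[IV, Props.\ 2 and 15]{Serre}.
\item[(R3)] For a finite quotient $H$ of $\Gamma$, the group $H_0/H_1$ has odd order, and $[H_1,H_j]\subseteq H_{j+1}$ for integers $j\ge1$ \cite[IV, \S2]{Serre}.
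\end{enumerate}

\subsection{The presentation}\label{sec:pres}

By (R1) we can choose lifts
\[
\sigma_{-1}\in\Gamma^1\text{ of }\rec(-1),\qquad\sigma_5\in\Gamma\text{ of }\rec(2),\qquad\sigma_2\in\Gamma^2\text{ of }\rec(5).
\]
By \eqref{eq:hilbert} they are dual to $-1,5,2$.

Define $P$ by the presentation in Theorem \ref{thm:Q2}. By Lemma \ref{lem:L} it has order $2^8$, and the elements $\sigma_5^2$, $\sigma_2^2$ and the three commutators of the generators form a basis of a central subgroup $\Phi\cong\F_2^5$. For each $H\in\cL$, Lemmas \ref{lem:L} and \ref{lem:cup} identify $\Hom(\Gamma,H)$ with the admissible triples in $H$, that is, with $\Hom(P,H)$. Taking $H=P$ gives a surjection $\Gamma\to P$, $\sigma_i\mapsto\sigma_i$, through which all these homomorphisms factor. So $P$ is the pro-$\cL$ completion of $\Gamma$.

\subsection{The ramification filtration}

\begin{lemma}\label{lem:squares}
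Let $k/\Q_2$ have ramification index $e$, and let $A$ be a quotient of $\Gamma_k$ of exponent at most $2$. The image of $\Gamma_k^t$ in $A$ is trivial for $t>2e$. For $2e-1<t\le2e$ it is independent of $t$ and has order at most $2$.
\end{lemma}

\begin{proof}
We have $U_k^{2e}=1+4\mathcal O_k$ and $(1+2x)^2=1+4(x+x^2)$. By Hensel's lemma, $1+4y$ is a square whenever the residue of $y$ lies in the index $2$ subgroup $\{x+x^2\}$ of the residue field. So $U_k^{2e+1}$ consists of squares, and $U_k^{2e}$ has at most two square classes. Now apply (R1).
\end{proof}

\begin{proposition}\label{prop:filtration}
We have $P^u=1$ for $u>3$, and
\[
P^u=\begin{cases}
\langle\sigma_{-1},\sigma_2,[\sigma_{-1},\sigma_5]\rangle&-1<u\le1,\\
\langle\sigma_2,[\sigma_5,\sigma_2],[\sigma_{-1},\sigma_2]\rangle&1<u\le2,\\
\langle[\sigma_{-1},\sigma_2],\sigma_2^2\rangle&2<u\le5/2,\\
\langle\sigma_2^2\rangle&5/2<u\le3.
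\end{cases}
\]
These groups have orders $64$, $16$, $4$ and $2$.
\end{proposition}

\begin{proof}
The orders follow from the basis of $\Phi$ and the relation $\sigma_{-1}^2=[\sigma_5,\sigma_2]$.

\emph{Step 1: $u\le1$.} The inertia group $P_0$ is normal and contains $\sigma_{-1}$ and $\sigma_2$, so it contains the first group listed. Its index is at least $4$, because the Galois group of the unramified quartic extension lies in $\cL$. So the two groups agree, and $P_1=P_0$ by (R3).

\emph{Step 2: $1<u\le2$.} Take $k=\Q_2(\sqrt5)$, so that $e=1$ and $\Gamma^u=\Gamma_k^u$. The image $\langle\sigma_{-1},\sigma_2,\Phi\rangle$ of $\Gamma_k$ in $P$ has exponent $2$ modulo
\[
N=\langle\sigma_{-1}^2,\sigma_2^2,[\sigma_{-1},\sigma_2]\rangle.
\]
The normal subgroup $P^u$ contains $\sigma_2$. Since $\sigma_{-1}^2=[\sigma_5,\sigma_2]$, it also contains $N$. Lemma \ref{lem:squares} gives $|P^u/N|\le2$, so $P^u=\langle\sigma_2,N\rangle$, which is the second group. In particular the upper index $2$ corresponds to the lower index $1+64/16=5$.

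\emph{Step 3: $u>2$.} Take $k=\Q_2(\sqrt5,\sqrt{-1})$. Here $e=2$ and the only positive break is $1$, so $\Gamma^u=\Gamma_k^{2u-1}$ by (R2). The image $\langle\sigma_2,\Phi\rangle$ of $\Gamma_k$ has exponent $2$ modulo $\langle\sigma_2^2\rangle$. By Lemma \ref{lem:squares}, the image of $P^u$ in $P/\langle\sigma_2^2\rangle$ is trivial for $u>5/2$, and is a fixed group of order at most $2$ for $2<u\le5/2$. By (R3),
\[
[\sigma_{-1},\sigma_2]\in[P_1,P_5]\subseteq P_6.
\]
So this commutator lies in $P^u$ for some $u>2$, and it generates that fixed group.

It remains to locate $\sigma_2^2$. The extension $\Q_2(\mu_{16})/\Q_2$ has group $U_{\Q_2}^1/U_{\Q_2}^4\in\cL$, and its last break is $3$ by (R1). Thus $P^3$ acts nontrivially on $\mu_{16}$, while $P^u$ acts trivially for $u>3$. These groups all lie in $\langle\sigma_2^2\rangle$, so $P^3=\langle\sigma_2^2\rangle$ and $P^u=1$ for $u>3$.
\end{proof}

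\begin{proof}[Proof of Theorem \ref{thm:Q2}]
Only the lower numbering is left. The upper index $u$ corresponds to the lower index $\int_0^u[P^0:P^t]\,dt$. By Proposition \ref{prop:filtration}, at $u=1,2,\frac52,3$ this equals $1$, $1+4=5$, $5+\frac{16}2=13$ and $13+\frac{32}2=29$.
\end{proof}

\begin{remark}
In \cite[Prop.\ 6.11]{MS} the filtration is stated for arbitrary dual elements. Some choice is needed, since $\sigma_2$ and $\sigma_2\sigma_5^2$ cannot both lie in the inertia group. This does not affect any mass formula in \cite{MS}.
\end{remark}

\end{document}
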